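\documentclass[12pt,leqno,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{stp}[theorem]{}

\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\m}{\mathfrak m}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\ox}{\otimes}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hilb}{Hilb}

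\begin{document}

\title[Fine and coarse compactified Jacobians]{Fine and coarse compactified
Jacobians of curves with arbitrary singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Consider a connected, reduced, projective curve $X$ over an algebraically closed
field. When $X$ is reducible, one compactifies its Jacobian by imposing a
stability condition on torsion-free, rank-1 sheaves, and there are two standard
ways to proceed. Oda and Seshadri \cite{OS} for nodal curves, and Seshadri
\cite{Se} in general, identify S-equivalent semistable sheaves and obtain a coarse
moduli scheme; see also \cite{Si}. Esteves \cite{E01} chooses a nonsingular point
$P$, retains only the $P$-quasistable sheaves, and obtains a fine one. Here we
determine exactly when, and over which points, the natural map between the two is
an isomorphism. Nothing is assumed about the singularities or the characteristic.

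To state the results, let $X_1,\dots,X_n$ be the components of $X$, and fix
rational numbers $\psi_1,\dots,\psi_n$ with integer sum. (In the notation of
\cite{E09}, $\psi_i=a_i\chi$.) For a subcurve $Y$ put
$\psi_Y:=\sum_{X_i\subseteq Y}\psi_i$ and $Y^c:=\ol{X-Y}$. Let
$$
\Psi\colon J^P_X(\psi)\longrightarrow U_X(\psi)
$$
be the map from the fine to the coarse compactified Jacobian.

Esteves showed that $\Psi$ is a bijective closed embedding if each connected
subcurve $Y\not\ni P$ with $\psi_Y\in\ZZ$ meets $Y^c$ only at separating nodes;
see \cite{E09} Thm.~4.4. If moreover $X$ is locally planar, then $U_X(\psi)$ is
reduced, and he concluded that $\Psi$ is an isomorphism. Melo and Viviani
\cite{MV} Thm.~6.1 turned this into a necessary and sufficient condition for nodal
curves. Later work on the geometry of these schemes, such as \cite{CMKV},
\cite{MRV} and \cite{FPV} Thm.~C, deals mainly with nodal or locally planar curves.
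For other curves the argument by reducedness is unavailable, as Kass \cite{K}
found nonreduced compactified Jacobians.

Our criterion uses two notions. A \emph{wall} is a subcurve $Z\not\ni P$ such that
$Z$ and $Z^c$ are connected and $\psi_Z\in\ZZ$. A point $N$ is a \emph{star point}
if $X$ is a union of connected subcurves, the \emph{arms}, which meet only at $N$,
are nonsingular there, and have linearly independent tangent lines. The
\emph{weight} $w(W)$ of an arm $W$ is the representative of $\psi_W$ modulo $\ZZ$
lying in $[0,1)$ if $P\in W$, and in $(0,1]$ otherwise. Our main result,
Theorem~\ref{main}, says that \emph{$\Psi$ is an isomorphism if and only if it is
finite, if and only if}
\begin{itemize}
\item[$(\star)$] \emph{each wall $Z$ is a union of arms at a star point,
$\sum_{W\subseteq Z^c}(1-w(W))=1$, and either $\sum_{W\subseteq Z}w(W)=1$ or all the
arms in $Z$ have weight $1$.}
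\end{itemize}

At a separating node the numerical conditions hold automatically. So Esteves's
theorem is true without planarity. For Gorenstein curves $(\star)$ says just that
every wall is a tail, which extends the theorem of Melo and Viviani. For general
curves there are further cases, and the answer may depend on $P$
(Example~\ref{axes}).

We derive the criterion from a local statement, Theorem~\ref{local}: \emph{if
$\Psi^{-1}(u)$ is finite, then $\Psi$ is an isomorphism over a neighborhood of
$u$.} The points $u$ with finite fiber are described in
Proposition~\ref{finitefiber}. The local statement would follow from an equality
$\Psi_*\cO=\cO$, and one might expect that equality to hold always. It does not.
Theorem~\ref{counter} gives a curve in characteristic zero for which $\Psi$,
though surjective, factors through a proper closed subscheme of $U_X(\psi)$.

In Section 2 we analyze the fibers of $\Psi$ by means of successive extensions, a
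method that goes back to \cite{E01}. In Section 3 we show that $(\star)$
characterizes finiteness. Section 4 gives a normal form for certain deformations,
which is our substitute for reducedness. In Section 5 we prove the main results;
the idea of studying $U_X(\psi)$ through the torus of automorphisms of a
polystable sheaf comes from \cite{CMKV}. Section 6 contains the counterexample.

\section{Fibers of the comparison map}

The ground field $k$ is algebraically closed. A \emph{curve} is a connected,
reduced, projective scheme of dimension 1. A \emph{subcurve} is a nonempty union
of components, and may be disconnected. Points are closed. We keep $X$, $P$ and
the \emph{polarization} $\psi$ as above.

\begin{stp}\label{setup}(\emph{Stability})
By a \emph{sheaf on} a subcurve $Y$ we mean a torsion-free, rank-1 sheaf on $Y$,
viewed also as an $\cO_X$-module. For a sheaf $I$ on $X$, let $I_Y$ be the largest
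torsion-free quotient of $I|_Y$, and $I^Y=\ker(I\to I_{Y^c})$ the largest subsheaf
supported on $Y$. Then $I$ is \emph{semistable} if $\chi(I)=\psi_X$ and
$\chi(I^Y)\le\psi_Y$ for all $Y$. It is \emph{stable} if, in addition, the
inequality is strict for all $Y\ne X$, and \emph{quasistable} if it is strict for
all $Y\not\ni P$. The same terms apply to sheaves on any subcurve $Y$ with
$\psi_Y\in\ZZ$, provided $P\in Y$ in the last case.

We use the following standard facts; see \cite{E01} \S1. Nonzero kernels, images
and cokernels of maps between semistable sheaves on subcurves are semistable. So
are extensions of semistable sheaves whose supports have no common component. A
semistable sheaf has a Jordan--H\"older filtration, with stable factors, and it is
quasistable if and only if it contains no stable sheaf whose support misses $P$.
The algebra $\End(I)$ is a product of copies of $k$. Stable and quasistable sheaves
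are indecomposable, hence simple.

Quasistable sheaves on $X$ have a complete fine moduli scheme $J=J^P_X(\psi)$; see
\cite{E01} Thms.~A and~B. The functor of families of semistable sheaves is
corepresented by a projective scheme $U=U_X(\psi)$, whose points correspond to the
possible collections of Jordan--H\"older factors; see \cite{Se} Thm.~15, p.~155.
(After a twist by an ample invertible sheaf all the $\psi_i$ are positive, and
this is Seshadri's setting.) The universal sheaf induces $\Psi\colon J\to U$.
\end{stp}

\begin{stp}(\emph{Duality})
Put $I^\vee:=\mathcal Hom(I,\omega_X)$. This is an exact involution on sheaves on
subcurves. It preserves supports, changes the sign of $\chi$, and takes $\cO_Y$ to
$\omega_Y$. Let $\mu_N(I)$ be the minimal number of generators of the stalk $I_N$.
A sheaf $I$ on $Y$ is invertible at $N\in Y$ if and only if $\mu_N(I)=1$. We call
it \emph{dualizing at $N$} if $\mu_N(I^\vee)=1$, that is, if
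$I_N\cong\omega_{Y,N}$.

We say that subcurves $Y$ and $Z$ \emph{meet transversally at $N$} if the whole
scheme $Y\cap Z$ is the reduced point $N$. They may be singular there. If $\m_Y$
and $\m_Z$ denote their maximal ideals at $N$, then
$\cO_{Y\cup Z,N}=k\oplus\m_Y\oplus\m_Z$, with $\m_Y\m_Z=0$.
\end{stp}

\begin{lemma}\label{ext}
Let $K$ and $Q$ be sheaves on subcurves $Y$ and $Z$ with no common component.
\begin{enumerate}
\item $\Ext^1(Q,K)\ne0$ if and only if $Y\cap Z\ne\emptyset$.
\item $\dim\Ext^1(Q,K)=1$ if and only if $Y$ and $Z$ meet transversally at a point
$N$ where $K$ is dualizing and $Q$ is invertible.
\item In case $(2)$, the nonsplit extension $I$ of $Q$ by $K$ is dualizing at $N$
if and only if $Z$ is nonsingular at $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $K=R\mathcal Hom(K^\vee,\omega_X)$, and the cohomology sheaves of
$Q\ox^LK^\vee$ have finite support. So Serre duality gives
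$$
\Ext^1(Q,K)=\Ext^1(Q\ox^LK^\vee,\omega_X)=H^0(Q\ox K^\vee)^*.
$$
At a point $N$, the module $Q\ox K^\vee$ needs $\mu_N(Q)\mu_N(K^\vee)$ generators,
and if this number is 1, it is $\cO_{Y\cap Z,N}$. This proves (1) and (2).

For (3), note that $\mathcal Hom(Q,K)=0$, so the Ext group can be computed on
stalks at $N$. On these stalks we have two nonsplit sequences,
$$
0\to\omega_Z\to I^\vee\to\cO_Y\to0\quad\text{and}\quad
0\to\m_Z\to\cO_{Y\cup Z}\to\cO_Y\to0.
$$
The first spans its Ext group, and in each the left term is the largest submodule
supported on $Z$. So $I$ is dualizing at $N$ if and only if
$\m_Z\cong\omega_{Z,N}$. This holds if $Z$ is nonsingular at $N$. It fails
otherwise, since then $\End(\m_Z)=\Hom(\m_Z,\cO_{Z,N})$ is strictly larger than
$\cO_{Z,N}=\End(\omega_{Z,N})$.
\end{proof}

\begin{lemma}\label{qsext}
In Lemma~\ref{ext}, assume $P\in Y$, $K$ is semistable and $Q$ is stable. An
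extension of $Q$ by $K$ is quasistable if and only if $K$ is quasistable and the
extension is nonsplit. Two such extensions are isomorphic as sheaves if and only
if their classes are proportional.
\end{lemma}

\begin{proof}
The two conditions are clearly necessary. If $K$ is quasistable, a stable subsheaf
of the extension $I$ whose support misses $P$ has zero intersection with $K$. It
then maps isomorphically onto $Q$ and splits the extension. The last assertion
holds because $K=I^Y$ and $Q=I_Z$ are simple.
\end{proof}

\begin{stp}\label{orders}(\emph{Admissible orderings})
Let $u\in U$. Denote its stable factors by $S_1,\dots,S_q$ and their supports,
which are connected, by $Z_1,\dots,Z_q$. Put $Y_j:=Z_1\cup\dots\cup Z_j$. Call the
ordering of the factors \emph{admissible} if $P\in Z_1$ and every $Y_j$ is
connected. Any connected union of the $Z_i$ that contains $P$ is a $Y_j$ for some
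admissible ordering.

The terms of a Jordan--H\"older filtration of a quasistable sheaf are quasistable,
so they have connected supports. By Lemma~\ref{qsext}, the points of $\Psi^{-1}(u)$
are therefore the sheaves $I=I_q$ obtained from $I_1:=S_1$ by choosing an
admissible ordering and nonsplit extensions
$$
0\to I_{j-1}\to I_j\to S_j\to0\qquad(j=2,\dots,q).
$$
By Lemma~\ref{ext}(1) each step is possible, whatever the earlier choices. This
recovers the surjectivity of $\Psi$, proved in \cite{E01} Thm.~7. Also,
$I_j=I^{Y_j}$ is determined by $I$. Hence $\Psi^{-1}(u)$ is finite if and only if
\begin{itemize}
\item[(E)] $\dim\Ext^1(S_j,I_{j-1})=1$ for all $j\ge2$, all admissible orderings
and all choices of nonsplit extensions.
\end{itemize}
\end{stp}

\begin{lemma}\label{exist}
Every curve carries a quasistable sheaf, for every polarization and every
nonsingular base point.
\end{lemma}

\begin{proof}
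By \ref{orders} it suffices to find a semistable sheaf. Let $d$ be a common
denominator of the $\psi_i$, and consider the polarizations
$\varphi\in\frac1d\ZZ^n$ with $\varphi_X=\psi_X$. Those in $\ZZ^n$ admit semistable
sheaves, namely direct sums of sheaves on the components. Suppose $\varphi$ admits
one. Then it admits a quasistable sheaf for a base point on any given $X_i$. This
sheaf remains semistable when $\varphi_i$ is raised and another $\varphi_j$ is
lowered by $1/d$. Such moves connect all the $\varphi$.
\end{proof}

\begin{stp}\label{tree}(\emph{Joints and limbs})
Suppose $u$ satisfies the following condition:
\begin{itemize}
\item[(T)] for some admissible ordering, $Y_{j-1}$ and $Z_j$ meet transversally at
a point $N_j$, for each $j\ge2$.
\end{itemize}
We call the $N_j$ the \emph{joints}; they need not be distinct. The first $Z_i$
through a joint $N$ is the \emph{parent} at $N$. The others, which are the $Z_j$
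with $N_j=N$, are its \emph{children} at $N$. This makes the $Z_i$ the vertices of
a tree with root $Z_1$. For $j\geq 2$, the \emph{limb} $\Lambda_j$ is the union of
$Z_j$ and all its descendants.

The maximal ideal of $X$ at a joint is the direct sum of those of the $Z_i$ through
it. The limb $\Lambda_j$ is connected, agrees with $Z_j$ near $N_j$, and meets
$\Lambda_j^c$ transversally at $N_j$. It follows that the admissible orderings are
those in which each parent precedes its children. All of them satisfy (T), with
the same joints.
\end{stp}

\begin{prop}\label{finitefiber}
The fiber $\Psi^{-1}(u)$ is finite if and only if {\rm(T)} holds and, at each
joint $N$,
\begin{enumerate}
\item the factor on the parent is dualizing and those on the children are
invertible;
\item if there are two or more children, they are all nonsingular at $N$.
\end{enumerate}
In this case the fiber has only one point.
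\end{prop}

\begin{proof}
By Lemma~\ref{ext}(2), condition (E) means that (T) holds and that, in every
admissible ordering, $S_j$ is invertible and $I_{j-1}$ is dualizing at $N_j$. If
$Z_j$ is the first child at $N_j$, then $I_{j-1}$ agrees near $N_j$ with the factor
on the parent. Otherwise it agrees there with $I_l$, where $Z_l$ is the preceding
child, and Lemma~\ref{ext}(3) applies to $I_l$. Since the children at a joint can
be listed in any order, the equivalence follows.

Under (E), each admissible ordering produces a single sheaf. Any two admissible
orderings are connected by exchanges of adjacent terms, through admissible
orderings. Suppose $Z_j$ and $Z_{j+1}$ can be exchanged. Then both meet $Y_{j-1}$,
so there is an extension of $S_j\oplus S_{j+1}$ by $I_{j-1}$ which is nonsplit on
both summands. It is quasistable, by the argument of Lemma~\ref{qsext}. So it is the
term $I_{j+1}$ for both orderings, and they produce the same sheaf.
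\end{proof}

\section{Curves with star points}

\begin{stp}\label{star}(\emph{Star points})
A point $N\in X$ is a \emph{star point} if $X$ is the union of connected subcurves
$W_1,\dots,W_m$ through $N$, the \emph{arms}, which are nonsingular at $N$, are
pairwise disjoint off $N$, and satisfy $\m_X=\bigoplus\m_{W_i}$. We allow $m=1$.
For $m=2$ we get a separating node, whose arms are called \emph{tails}. If two
connected subcurves meet transversally at $N$, then $N$ is a star point of their
union if and only if it is a star point of each.

Define $w(W_i)$ as in the Introduction. For a union $Z$ of arms at $N$, put
$$
r(Z):=\sum_{W_i\subseteq Z}w(W_i)\quad\text{and}\quad
c(Z):=\sum_{W_i\subseteq Z}\bigl(1-w(W_i)\bigr).
$$
Thus $(\star)$ requires each wall $Z$ to be a union of arms at a star point, with
$c(Z^c)=1$, and with $r(Z)=1$ or $c(Z)=0$.
\end{stp}

\begin{lemma}\label{detect}
If each quasistable sheaf on $X$ is invertible or dualizing at $N$, then $N$ is a
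star point.
\end{lemma}

\begin{proof}
Normalize $X$ at $N$. On each connected component of the result choose one point
over $N$, and glue the chosen points into a star point. We get a curve $X'$ and a
finite birational map $\nu\colon X'\to X$. By Lemma~\ref{exist} there is a
quasistable sheaf $I'$ on $X'$. Then $I:=\nu_*I'$ is quasistable, because
$I^Y=\nu_*(I'^{\,Y'})$ for corresponding subcurves $Y$ and $Y'$. By hypothesis
$\End(I_N)=\cO_{X,N}$. As this ring contains $(\nu_*\cO_{X'})_N$, the map $\nu$ is
an isomorphism.
\end{proof}

Ideals at a union of coordinate axes are described by linear subspaces; see
\cite{RS}. The next lemma shows that at a star point quasistability fixes the
dimension of the subspace.

\begin{lemma}\label{count}
Let $N$ be a star point with $m$ arms, and $I$ a quasistable sheaf on $X$. Then
$\mu_N(I^\vee)=c(X)$. If $m\ge2$, then also $\mu_N(I)=r(X)$.
\end{lemma}

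\begin{proof}
The case $m=1$ is clear. Let $m\ge2$. The product of $I$ with the ideal of $N$ is
$\bigoplus I_{W_i}(-N)$, and $I_{W_i}(-N)\subseteq I^{W_i}\subseteq I_{W_i}$. The
second inclusion is strict because $I$ is indecomposable, so the first is an
equality. The same applies to $I^\vee$, and $(I^\vee)^{W_i}=(I_{W_i})^\vee$. Hence
$$
\mu_N(I)=\chi(I)-\sum\chi(I^{W_i}),\qquad
\mu_N(I^\vee)=\sum\chi(I_{W_i})-\chi(I)=m-\mu_N(I).
$$
Now $\chi(I^{W_i})\le\psi_{W_i}\le\chi(I_{W_i})=\chi(I^{W_i})+1$. The first
inequality is strict if $P\notin W_i$, and the second if $P\in W_i$. So
$\chi(I^{W_i})=\psi_{W_i}-w(W_i)$.
\end{proof}

\begin{prop}\label{finite}
The map $\Psi$ has finite fibers if and only if $(\star)$ holds.
\end{prop}

\begin{proof}
Assume the fibers are finite. Let $Z$ be a wall and $Y:=Z^c$. Take any quasistable
$K$ on $Y$ and any semistable $Q$ on $Z$; they exist by Lemma~\ref{exist}. Apply
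Proposition~\ref{finitefiber} to the class of $K\oplus Q$. For a suitable
admissible ordering, $Y=Y_j$ and $K=I_j$. So $Z$ is the union of the limbs of those
$Z_i\subseteq Z$ whose parents lie in $Y$. Two of these limbs with different joints
are disjoint. Since $Z$ is connected, all have the same joint $N$, and $Y$ and $Z$
meet transversally at $N$.

By (E), $K$ is dualizing at $N$. As $K$ was arbitrary, Lemmas~\ref{detect} and
\ref{count} show that $N$ is a star point of $Y$ and $c(Y)=1$. For $Z$ there are two
cases.

Suppose that for some $Q$ there are two or more of these limbs. By
Proposition~\ref{finitefiber}(2) they are nonsingular at $N$. So $N$ is a star point
of $Z$ with the limbs as arms. Each has weight 1, whence $c(Z)=0$.

Suppose there is always one limb. Then every semistable $Q$ on $Z$ is invertible at
$N$. By Lemma~\ref{detect}, applied with any base point, $N$ is a star point of
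$Z$. If $Z$ has one arm, then $r(Z)=1$. If it has more, then $\psi_W\notin\ZZ$ for
each arm $W$ of $Z$, since otherwise we could take for $Q$ a direct sum of
semistable sheaves on $W$ and $\ol{Z-W}$. So the weights do not depend on the base
point, and Lemma~\ref{count} gives $r(Z)=1$. This proves $(\star)$.

Conversely, assume $(\star)$. We first show that $Y:=Z^c$ satisfies $(\star)$ for
each wall $Z$. Let $N$ be the point of $Y\cap Z$, let $Z'$ be a wall of $Y$, and put
$Y':=\ol{Y-Z'}$. If $N\in Y'$ then $Z'$ is a wall of $X$; otherwise $Z'\cup Z$ is.
Let $N'$ be the star point of this wall of $X$. It is the only point of
$Y'\cap Z'$. If $N'\ne N$, then $Z$ lies inside a single arm at $N'$. Deleting $Z$
from that arm gives the arms of $Y$ at $N'$ and changes no weight, so $Z'$ satisfies
the required conditions. If $N'=N$, then $Y'$ and $Z'$ are unions of arms at $N$,
and $c(Y')+c(Z')=c(Y)=1$. Both terms are nonnegative integers, and $c(Y')>0$ since
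$P\in Y'$. So $c(Y')=1$ and $c(Z')=0$.

Now argue by induction on $n$. Fix $u$ with $q\ge2$ and an admissible ordering. Then
$Z:=Z_q$ is a wall, with star point $N$, say. By induction there are finitely many
possibilities for $I_{q-1}$. Each is dualizing at $N$, by Lemma~\ref{count}, since
$c(Z^c)=1$. We claim $S_q$ is invertible at $N$. This is clear if $Z$ has one arm.
Otherwise stability gives
$$
\chi(S_q^W)<\psi_W<\chi((S_q)_W)\le\chi(S_q^W)+1
$$
for each arm $W$ of $Z$. So no $\psi_W$ is an integer, $c(Z)\ne0$, and
$\mu_N(S_q)=r(Z)=1$. Thus $\dim\Ext^1(S_q,I_{q-1})=1$, and the fiber is finite.
\end{proof}

\section{Deformations at transversal intersections}

From now on $R$ denotes an Artinian local $k$-algebra with residue field $k$, and
deformations are flat over $R$. Recall that flat $R$-modules are free, and that
Nakayama's lemma holds for all $R$-modules.

A deformation $\cI$ of a sheaf $I$ embeds in the sum of its generic stalks. We say
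that $I\to I_Z$ \emph{lifts} to $\cI$ if it is the reduction of an $R$-flat quotient
of $\cI$. Such a quotient must be the image of $\cI$ in its stalks at the generic
points of $Z$. So it is a module over $\cO_Z\ox R$, and its existence can be tested
on the stalks at the points of $Z\cap Z^c$.

\begin{lemma}\label{smoothside}
Assume $Y$ and $Z=Y^c$ meet transversally at $N$, and one of them is nonsingular at
$N$. If $I$ is indecomposable, then $I\to I_Y$ and $I\to I_Z$ lift to every
deformation $\cI$ of $I$.
\end{lemma}

\begin{proof}
Say $\m_Z=(z)$, and put $M:=\cI_N$. Since $I^Z\ne I_Z$, we have $I^Z_N=zI_N$. Choose
$e\in M$ such that $ze$ reduces to a generator of this module. The map
$\cO_{Z,N}\ox R\to M$ given by $ze$ has injective reduction. So it is injective,
with flat cokernel, and the cokernel lifts $I_Y$. In particular $z$ kills the
cokernel. Thus $zM$ is free over $\cO_{Z,N}\ox R$ with basis $ze$, and
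$z\colon M\to zM$ lifts $I\to I_Z$.
\end{proof}

\begin{defn}\label{link}
Let $C$ be a finitely generated $\ZZ$-graded algebra with $C_0=R$, and $\cF$ a
$\Gm$-equivariant family of semistable sheaves over $\Spec C$. We declare the
pullbacks of $\cF$ under any two $R$-algebra maps $C\to R$ to be \emph{linked}, and
use the same word for the equivalence relation so generated.
\end{defn}

Linked families induce the same map $\Spec R\to U$. Indeed, $\Spec C\to U$ is
invariant, so it factors through the categorical quotient $\Spec R$. Linkage is
preserved on adding a fixed semistable family supported on other components. By
the Rees construction, with $C=R[a]$, an extension of two semistable families is
linked to their direct sum.

\begin{prop}\label{normal}
Assume $Y$ and $Z=Y^c$ meet transversally at $N$. Let $K$ and $Q$ be semistable
sheaves on $Y$ and $Z$, with $Q$ invertible at $N$. Let $\cI$ be a deformation of
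$K\oplus Q$ over $R$.
\begin{enumerate}
\item If $K$ is dualizing at $N$, then $\cI$ is linked to a deformation of the
nonsplit extension of $Q$ by $K$.
\item If $Z$ is nonsingular at $N$, then $\cI$ is linked to a direct sum of
deformations of $K$ and of $Q$.
\end{enumerate}
\end{prop}

\begin{proof}
We write $M:=\cI_N$ as a graph, as in the usual charts of a Grassmannian, and then
rescale the two off-diagonal blocks. A bar denotes reduction to $k$.

\emph{The normal form.} We have $M\subset V_Y\oplus V_Z$, where $V_Y$ and $V_Z$ are
the localizations of $M$ at the generic points of $Y$ and $Z$. Choose a complement
of the vector space $K_N$ in $\ol V_Y$, and lift it to a free direct summand $D_Y$
of the $R$-module $V_Y$. The map $M\to V_Y/D_Y$ is onto, and its kernel $M_1$ is
free with reduction $Q_N$. Pick $e\in M_1$ lifting a generator of $Q_N$.

Put $A:=\cO_{Z,N}=k\oplus\m_Z\subset\cO_{X,N}$, with total ring of fractions
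$\kappa$. Use the second component of $e$ to identify $V_Z$ with $\kappa\ox R$. Then
$e=(\xi,1)$, with $\xi\in D_Y$ and $\bar\xi=0$. By Nakayama's lemma, $M_1$ consists
of the elements $fe=(f(N)\xi,f)$ for $f\in A\ox R$.

Choose a complement $D$ of $A$ in $\kappa$. Then $M=M_1\oplus M_2$, where $M_2$
consists of the elements with second component in $D\ox R$. Since $M_2$ maps
isomorphically onto $V_Y/D_Y$, it is the graph of an $R$-linear map
$\phi\colon L\to D\ox R$, where $V_Y=L\oplus D_Y$. Here $\ol L=K_N$ and $\bar\phi=0$.

Now let $C$ be a finitely generated $R$-algebra, and indicate extension of scalars
by a subscript. Given $\xi'\in(D_Y)_C$ and a $C$-linear map
$\phi'\colon L_C\to D\ox C$, put
$$
M(\xi',\phi'):=\bigl\{(\alpha+f(N)\xi',\ \phi'(\alpha)+f)\ :\
\alpha\in L_C,\ f\in A\ox C\bigr\}.
$$
This is a complement of $(D_Y)_C\oplus(D\ox C)$ in $(V_Y\oplus V_Z)_C$. It contains
$(v,0)$ exactly when $v\in L_C$ and $\phi'(v)=0$. It contains $(0,v)$ exactly when
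$v\in A\ox C$ and $v(N)\xi'=0$. So it is an $\cO_{X,N}$-submodule if and only if,
for all $y\in\m_Y$, $z\in\m_Z$ and $\alpha\in L_C$,
\begin{itemize}
\item[(i)] $y\alpha\in L_C$ and $y\xi'\in L_C$;
\item[(ii)] $\phi'(y\alpha)=0$ and $z\phi'(\alpha)\in A\ox C$;
\item[(iii)] $\phi'(y\xi')=0$ and $(z\phi'(\alpha))(N)\,\xi'=0$.
\end{itemize}
These conditions hold for $M=M(\xi,\phi)$. In particular, $L$ is a deformation of
the $\cO_{Y,N}$-module $K_N$. Given this, (i) is linear in $\xi'$, (ii) is linear
in $\phi'$, and (iii) is bilinear.

\emph{The associated families.} Assume (i)--(iii). Let $\cF(\xi',\phi')$ be the
module on $X\times\Spec C$ obtained from $\cI_C$ by replacing $M_C$ with
$M(\xi',\phi')$. Precisely, if $\iota\colon X-N\to X$ is the inclusion, it is the
kernel of the surjection from $(\iota_*\iota^*\cI)_C$ to
$(V_Y\oplus V_Z)_C/M(\xi',\phi')$. The target is free over $C$, so $\cF(\xi',\phi')$
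is flat and its formation commutes with base change. It is coherent, because
$M(\xi',\phi')$ contains $\m_YL_C\oplus(\m_Z\ox C)$ with quotient finite over $C$.

At a point of $\Spec C$ where $\phi'$ vanishes, the fiber is an extension of $Q$ by
$K$, hence semistable. It splits if and only if $\xi'$ vanishes there too.
Multiplication by $t$ on $Y-N$ and by 1 on $Z-N$ carries $\cF(\xi',\phi')$ to
$\cF(t\xi',t^{-1}\phi')$. So the family is equivariant if $C$ is graded, $\xi'$ has
degree $1$ and $\phi'$ has degree $-1$. Below, $a$ and $b$ are variables of degrees
$1$ and $-1$.

\emph{Proof of $(1)$.} Since $\Ext^1(\omega_{Y,N},\omega_{Y,N})=0$ over $\cO_{Y,N}$,
we have $L\cong\omega_{Y,N}\ox R$. So $V_Y/L\cong H^1_{\m_Y}(\omega_{Y,N})\ox R$,
and the first factor is the injective hull of $k$. Hence the elements
$v\in D_Y$ with $\m_Yv\subseteq L$ form a free $R$-module of rank 1, with a
generator $\theta$ such that $\bar\theta\ne0$. By (i), $\xi=x\theta$ for some
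$x\in R$. Put
$$
C:=R[a,b]/(ab-x).
$$
Then $C_0=R$. The pair $(a\theta,b\phi)$ satisfies (i) and (ii) by linearity, and
(iii) because $ab=x$. As $\bar\phi=0$, the family $\cF(a\theta,b\phi)$ is semistable.
For $(a,b)=(x,1)$ it gives $\cI$. For $(a,b)=(1,x)$ it gives a deformation of the
nonsplit extension $\cF(\bar\theta,0)$.

\emph{Proof of $(2)$.} Let $z$ generate $\m_Z$, and choose $D$ to contain $z^{-1}$.
By (ii), $\phi(L)=z^{-1}\mathfrak b$ for an ideal $\mathfrak b\subset R$. Let
$\mathfrak a\subset R$ be the ideal generated by the coordinates of $\xi$ in a basis
of $D_Y$. By (iii), $\mathfrak a\mathfrak b=0$. So the graded subalgebra
$$
C:=R[\mathfrak aa,\mathfrak bb]\subseteq R[a,b]
$$
has $C_0=R$. The pair $(a\xi,b\phi)$ is defined over $C$. It satisfies (i)--(iii),
as these can be checked over $R[a,b]$. The family $\cF(a\xi,b\phi)$ gives $\cI$ for
$a=b=1$, and the direct sum $\cF(0,0)$ for $a=b=0$.
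\end{proof}

\section{Comparing the fine and coarse Jacobians}

\begin{stp}\label{framed}(\emph{Framed sheaves})
By construction, $U$ is the good quotient of an open subscheme $\Omega$ of a Quot
scheme by a general linear group $G$; see \cite{Se}, or the proof of \cite{E09}
Prop.~4.3. Fix $u\in U$ and an affine neighborhood $U_0$ of it. Choose a nonsingular
point $P_i$ of $X$ on each $X_i$. A \emph{framing} of a family of sheaves is a
trivialization along each $P_i$.

Over the preimage of $U_0$ in $\Omega$, the framings of the universal quotient form
an affine scheme $\widetilde\Omega$, a torsor under $\TT:=\Gm^n$. A framed sheaf has
trivial automorphism group scheme. So $G$ acts on $\widetilde\Omega$ with trivial
stabilizers and closed orbits, and $\widetilde\Omega$ is a principal bundle over the
affine quotient $\cR$; see \cite{GIT} Prop.~0.9, Cor.~2.5 and App.~1C. Thus $\cR$ is
a fine moduli scheme for the framed semistable sheaves lying over $U_0$, and
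$$
\cO(\cR)^{\TT}=\cO(\widetilde\Omega)^{G\times\TT}=\cO(U_0).
$$
The $\TT$-orbits correspond to the isomorphism classes of sheaves.

Let $F\subseteq\cR$ be the scheme-theoretic fiber over $u$, and $o\in F$ a framing
of $S:=S_1\oplus\dots\oplus S_q$. By the Rees construction, $o$ lies in the closure
of every orbit in $F$. So its orbit is closed, and \emph{every nonempty closed
invariant subset of $F$ contains $o$}. The stabilizer of $o$ is
$\TT_0:=\operatorname{Aut}(S)=\Gm^q$.
\end{stp}

\begin{lemma}\label{null}
Let $\cI$ be a semistable family over $R$ such that $\Spec R\to U$ factors through
the reduced point $u$.
\begin{enumerate}
\item If $\cI$ is a direct sum of deformations of the $S_j$, these are trivial.
\item Let $Z\not\ni P$ be a union of some of the $Z_i$, such that only one pair
$Z_j\subseteq Z$ and $Z_p\subseteq Z^c$ intersect. If the closed fiber $I$ of $\cI$ is
quasistable, then $I\to I_Z$ lifts to $\cI$.
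\end{enumerate}
\end{lemma}

\begin{proof}
As $\TT$ is a torus, $\cO(F)^\TT=k$. View a basis of the character group of
$\TT/\TT_0$ as functions on the orbit of $o$, and lift them to homogeneous functions
on $F$. The lifts vanish nowhere, by \ref{framed}, so they define an equivariant map
$F\to\TT/\TT_0$. Let $F'=\Spec B$ be its fiber through $o$. Then
$F\cong\TT'\times F'$, where $\TT'$ is a subtorus complementary to $\TT_0$. So
$B^{\TT_0}=k$, and a suitable framing of $\cI$ defines an $R$-point $\rho$ of $F'$.

The weight spaces of $B$ are finite over $B^{\TT_0}=k$. The intersection of the
powers of the ideal $\m_o\subset B$ is zero, since its support is invariant and
misses $o$. Hence $B$ is generated by homogeneous lifts of a basis of
$\m_o/\m_o^2$, and none of these has weight zero. Now, the kernel of
$T_o\cR\to\Ext^1(S,S)$ is tangent to the orbit of $o$, and so has weight zero.
Therefore, by Lemma~\ref{ext}(1), each generator has weight
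$\epsilon_i-\epsilon_l$ for some $i\ne l$ with $Z_i\cap Z_l\ne\emptyset$. Here
$\epsilon_1,\dots,\epsilon_q$ are the standard characters of $\TT_0$.

In (1), $\rho$ is fixed by $\TT_0$. So all the generators vanish at $\rho$, and
$\cI\cong S\ox R$.

In (2), let $\lambda\colon\Gm\to\TT_0$ scale the factors supported on $Z$. The
generators moved by $\lambda$ have weights $\pm(\epsilon_j-\epsilon_p)$. The product
of two of opposite weights is zero, as it lies in $B^{\TT_0}\cap\m_o$. Since $I$ is
simple, $\lambda$ does not fix the closed point of $\rho$. So one of these generators
is a unit at $\rho$, and all those of the opposite weight vanish at $\rho$. Replacing
$\lambda$ by its inverse if necessary, we see that $t\mapsto\lambda(t)\rho$ extends to
an equivariant map $\mathbb A^1_R\to F'$.

By the Rees correspondence, the resulting equivariant family is a filtration of
$\cI$ whose graded pieces are the weight spaces of the family at $t=0$. There are two
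of these, one supported on $Z$ and one on $Z^c$. Both are flat and semistable, being
summands of a semistable family. As $I$ is quasistable, the piece on $Z$ is the
quotient.
\end{proof}

\begin{theorem}\label{local}
Let $X$ be any curve, and $u\in U_X(\psi)$. If $\Psi^{-1}(u)$ is finite, then $\Psi$
is an isomorphism over a neighborhood of $u$. So the points described in
Proposition~\ref{finitefiber} form the largest open set over which $\Psi$ is an
isomorphism.
\end{theorem}

\begin{proof}
By Proposition~\ref{finitefiber} the fiber has one point, $I$. Choose an admissible
ordering in which the children at each joint are consecutive, and let
$I_1\subset\dots\subset I_q=I$ be as in \ref{orders}.

\emph{Step $1$: the fiber is reduced.} Let $R$ be the ring of dual numbers, and $\cI$
a deformation of $I$ with zero image in $T_uU$. We lift the $I_j$ to subsheaves
$\cI_j\subseteq\cI$ with flat quotients, by descending induction. Given $\cI_j$, we
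must lift $I_j\to S_j$, which is a question about the stalk at $N_j$. If $Z_j$ is
nonsingular at $N_j$, apply Lemma~\ref{smoothside} on $Y_j$. If not, $Z_j$ is the only
child at $N_j$. Then $\cI_j=\cI$ and $Z_j=\Lambda_j$ near $N_j$, and we apply
Lemma~\ref{null}(2) to $\Lambda_j$.

Put $\cS_j:=\cI_j/\cI_{j-1}$, where $\cI_0:=0$. Then $\cI$ is linked to
$\bigoplus\cS_j$, so $\cS_j\cong S_j\ox R$ by Lemma~\ref{null}(1). Suppose
$\cI_{j-1}$ is trivial. The class of $\cI_j$ lies in $\Ext^1(S_j,I_{j-1})\ox R$, which
is free of rank 1 by (E), and it has nonzero reduction. So it is a unit multiple of
the constant class, and $\cI_j$ is trivial. By induction, $\cI$ is trivial.

Since $\Psi$ is proper and $\Psi^{-1}(u)$ is a reduced point, $\Psi$ is a closed
embedding over a neighborhood of $u$.

\emph{Step $2$: every deformation of $S$ is linked to a deformation of $I$.} Put
$G_j:=I_j\oplus S_{j+1}\oplus\dots\oplus S_q$, so that $G_1=S$ and $G_q=I$. Let
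$Z_{j+1},\dots,Z_{j+s}$ be the children at a joint $N$. It is enough to link any
deformation $\cI$ of $G_j$ to one of $G_{j+s}$.

Write $G_j=K_0\oplus Q_1\oplus\dots\oplus Q_s$, where $Q_i$ is the sum of the factors
on the limb $\Lambda_{j+i}$. Similarly, write
$G_{j+i}=K_i\oplus Q_{i+1}\oplus\dots\oplus Q_s$. The supports of $K_{i-1}$ and $Q_i$
meet transversally at $N$, and the only summands of these sheaves that are nonzero at
$N$ are $I_{j+i-1}$ and $S_{j+i}$. So $K_{i-1}$ is dualizing at $N$, the sheaf $Q_i$
is invertible at $N$, and $K_i$ is their nonsplit extension.

If $s=1$, Proposition~\ref{normal}(1) is what we need. If $s\ge2$, the limbs are
nonsingular at $N$. Applying Proposition~\ref{normal}(2) $s$ times, we link $\cI$ to
a direct sum of deformations of $K_0,Q_1,\dots,Q_s$. Then we apply
Proposition~\ref{normal}(1) to $K_{i-1}\oplus Q_i$ for $i=1,\dots,s$ in turn, leaving
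the other summands unchanged. We arrive at a deformation of $K_s=G_{j+s}$.

\emph{Step $3$: conclusion.} Let $g\in\cO(U_0)$ vanish on $\Psi^{-1}(U_0)$. By
Step~2, for each map $\Spec R\to\cR$ centered at $o$, the composition to $U$ factors
through $\Psi$. Hence $g$ is zero in $\cO_{\cR,o}$. The support of $g$, as a section
of $\cO_\cR$, is closed and invariant, so it misses $F$ by \ref{framed}. Its image in
$U_0$ is then a closed set not containing $u$. Thus $g$ vanishes near $u$, and the
closed embedding of Step~1 is an isomorphism near $u$.
\end{proof}

\begin{theorem}\label{main}
For any curve $X$, nonsingular point $P$ and polarization $\psi$, the following are
equivalent:
\begin{enumerate}
\item $\Psi\colon J^P_X(\psi)\to U_X(\psi)$ is an isomorphism;
\item $\Psi$ is finite;
\item condition $(\star)$ holds.
\end{enumerate}
\end{theorem}

\begin{proof}
The map $\Psi$ is proper. Combine Theorem~\ref{local} and Proposition~\ref{finite}.
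\end{proof}

\begin{cor}
If every wall is a tail, then $\Psi$ is an isomorphism. The converse holds if $X$
has no star point with three or more arms, in particular if $X$ is Gorenstein.
\end{cor}

\begin{proof}
If a wall $Z$ is a tail, then $w(Z)=1$ and $w(Z^c)=0$, so $r(Z)=c(Z^c)=1$. For the last
assertion, the proof of Lemma~\ref{count}, applied to the indecomposable sheaf
$\cO_X$, gives $\mu_N(\omega_X)=m-1$ at a star point with $m\geq 2$ arms.
\end{proof}

\begin{example}\label{axes}
Let $X$ be the union of four concurrent lines spanning $\mathbb P^4$. It has no
tails. For $\psi=(\frac12,\frac12,\frac12,\frac12)$ there are three walls, each with
$r(Z)=c(Z^c)=1$. So $\Psi$ is an isomorphism.

Now take $\psi=(\frac13,\frac13,\frac13,1)$. If $P\in X_4$, the only wall is $X_4^c$,
and $\Psi$ is again an isomorphism. If $P\in X_1$, then $X_4$ is a wall with
$c(X_4^c)=2$, so $\Psi$ is not finite.
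\end{example}

\section{A comparison map that is not schematically dominant}

When $X$ is locally planar, $\cO_U\to\Psi_*\cO_J$ is injective for every $\psi$,
because $U$ is reduced; see \cite{E09} Prop.~4.2. We show that injectivity can fail
for other curves. Assume $k$ has characteristic zero.

\begin{stp}\label{curve}(\emph{The curve})
Put $(d_1,d_2,d_3,d_4):=(9,10,11,13)$, and define $Z^\circ\subset\mathbb A^4$ by
$$
y_1^{d_1}=y_2^{d_2}=y_3^{d_3}=y_4^{d_4}.
$$
This is a complete intersection. As the $d_i$ are pairwise coprime, the complement of
the origin $N$ in $Z^\circ$ is isomorphic to $\Gm$. Adding a nonsingular point at
infinity, we get an integral Gorenstein curve $Z$. Let $X$ be the union of $Z$ and
$Y=\mathbb P^1$, meeting transversally at $N$, and take $P\in Y$. Fix
$\ell\ge\max\{8,2p_a(Z)-1\}$, and put $\psi_Y:=0$ and $\psi_Z:=\chi(\cO_Z)-\ell$.

If a scheme $B$ carries a family $\cQ$ of sheaves on $Z$, write $B^+\to B$ for the
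scheme of invertible quotients of $\cQ|_{N\times B}$. On a Hilbert scheme of $Z$ we
use the universal ideal.
\end{stp}

\begin{lemma}\label{hilb}
The map $(\Hilb^8_Z)^+\to\Hilb^8_Z$ is not schematically dominant.
\end{lemma}

\begin{proof}
We use a result of Iarrobino and Emsalem \cite{IE}; see also \cite{CEVV}. Seven
general quadratic forms in four variables generate an ideal of colength 8, containing
all cubic forms, at which $\Hilb^8_{\mathbb A^4}$ has a tangent space of dimension 25.
Let $\Gamma$ be the open subset of the 21-dimensional Grassmannian
$\operatorname{Gr}(7,10)$ where this holds. Translation by $t\in\mathbb A^4$ gives a
map $\mathbb A^4\times\Gamma\to\Hilb^8_{\mathbb A^4}$. It is a monomorphism, since
$8t_i$ is the trace of $y_i$. By the dimension of the tangent spaces, it is an open
embedding. Its intersection $H$ with $\Hilb^8_{Z^\circ}$ is open in $\Hilb^8_Z$.
Consider on $H$ the monomial of degree 31,
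$$
h:=\prod t_i^{d_i-3}=t_1^6t_2^7t_3^8t_4^{10}.
$$

Over $R:=k[t]/(t_1^{d_1-2},\dots,t_4^{d_4-2})$, each $y_i^{d_i}$ lies in the cube of
the ideal $(y-t):=(y_1-t_1,\dots,y_4-t_4)$. So the translate by $t$ of any point of
$\Gamma$ is an $R$-point of $H$. As $h\ne0$ in $R$, we have $h\ne0$ on $H$.

We claim that $h=0$ in the local ring $(A,\mathfrak n)$ of $H^+$ at any point. Let
$\mathfrak J\subset A[y]$ be the universal ideal, and
$\mathfrak t:=(t_1,\dots,t_4)\subseteq A$. The equations of $Z^\circ$ lie in
$\mathfrak J\subseteq(y-t)^2$, so their derivatives vanish at $t$. Hence $t_i^{12}=0$
for all $i$.

The universal quotient gives an $A$-linear surjection
$\lambda\colon\mathfrak J\to A$ with $\lambda(fg)=f(0)\lambda(g)$ for $f\in A[y]$ and
$g\in\mathfrak J$. Choose $g$ with $\lambda(g)=1$, and put $\gamma:=g(0)$. Then
$f(0)=\lambda(fg)=\gamma\lambda(f)$ for all $f\in\mathfrak J$. Setting $y=0$ in the
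equality $(y-t)^3=(y-t)\mathfrak J$, we get $\mathfrak t^3=\gamma\mathfrak t$. So
$\mathfrak t^5=\gamma^2\mathfrak t$ is generated by four elements.

Thus, in the graded $k$-algebra
$E:=\bigoplus_s\mathfrak t^s/\mathfrak n\mathfrak t^s$, some nonzero binary quintic
vanishes at $(t_1,t_2)$. It is coprime to a general linear combination of $t_1^{12}$
and $t_2^{12}$. Two coprime binary forms of degrees 5 and 12 generate all forms of
degree 16. So $(t_1,t_2)^{16}=0$ in $E$, and likewise $(t_3,t_4)^{16}=0$. Hence
$E_{31}=0$, and $\mathfrak t^{31}=0$ by Nakayama's lemma. This proves the claim.
\end{proof}

\begin{theorem}\label{counter}
For the data of\/ {\rm\ref{curve}}, the surjection $\Psi$ factors through a proper
closed subscheme of $U_X(\psi)$. In particular, $\cO_U\to\Psi_*\cO_J$ is not
injective.
\end{theorem}

\begin{proof}
Let $B$ be the projective moduli scheme of sheaves $Q$ on $Z$ with $\chi(Q)=\psi_Z$.
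Define $\sigma\colon B\to U$ by $Q\mapsto\cO_Y(-1)\oplus Q$. It is proper and
injective, and it is unramified by Lemma~\ref{null}(1). So it is a closed embedding.
Let $B'\subseteq B$ be the schematic image of $B^+$.

We show that $\Psi$ factors through $\sigma(B')$. This can be checked on points with
values in Artinian rings $R$. Let $\cI$ be a deformation of a quasistable sheaf $I$.
We have $\chi(I_Y)\ge1$, $\chi(I^Y)\le0$ and $I_Y(-N)\subseteq I^Y$. So
$I^Y=I_Y(-N)\cong\cO_Y(-1)$. By Lemma~\ref{smoothside}, $I_Y$ and $I_Z$ lift to flat
quotients $\cI_Y$ and $\cQ$ of $\cI$. The kernel $\cK$ of $\cI\to\cQ$ is isomorphic to
$\cO_Y(-1)\ox R$, so $\Psi(\cI)=\sigma(\cQ)$. Moreover, $\cI_Y/\cK$ is free of rank 1
over $R$. Being a quotient of both $\cI_Y$ and $\cQ$, it is killed by the ideal of
$Y\cap Z=N$. So the $R$-point $\cQ$ of $B$ lifts to $B^+$, as required.

It remains to see that $B'\ne B$. Since $Z$ is Gorenstein and $\ell\ge2p_a(Z)-1$, the
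Abel map $\Hilb^\ell_Z\to B$ is smooth; see \cite{AK} Thm.~8.4. Let
$V\subseteq\Hilb^8_Z\times\Hilb^{\ell-8}_Z$ be the open set of disjoint pairs whose
second member misses $N$. The union map $V\to\Hilb^\ell_Z$ is \'etale, the projection
$V\to\Hilb^8_Z$ is faithfully flat, and both give rise to the same $V^+$. For
quasicompact maps, schematic dominance is preserved by flat base change and descends
under faithfully flat maps. So $B'=B$ would contradict Lemma~\ref{hilb}.
\end{proof}

\end{document}
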